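\documentclass[12pt]{amsart}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{prob}{Problem}

\begin{document}

\title[Fragmentable compact lines]{An elementary proof that fragmentable compact lines are Radon-Nikod\'ym}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{fragmentability; Radon-Nikod\'ym compact; compact line; scattered space}
\subjclass[2020]{46B26, 06A05, 54F05}

\begin{abstract}
We give a short, self-contained proof of the theorem of Avil\'es, Mart\'inez-Cervantes, Plebanek and Todorcevic that every fragmentable compact line is Radon-Nikod\'ym compact.
\end{abstract}

\maketitle

\section{Introduction}

Consider a compact Hausdorff space $K$ together with a metric $d$, which need not generate its topology. Open and closed sets always refer to the topology of $K$.
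\begin{itemize}
\item The metric $d$ \emph{fragments} $K$ if each nonempty $Y\subset K$ has nonempty relatively open subsets of arbitrarily small $d$-diameter.
\item The metric $d$ is \emph{lower semicontinuous} if all the sets $\{(x,y): d(x,y)\le r\}$ are closed in $K\times K$.
\end{itemize}
One calls $K$ \emph{fragmentable} when some metric has the first property, and \emph{Radon-Nikod\'ym (RN) compact} when some metric has both. See \cite{Fabian,Namioka} for the place of these notions in Banach space theory. In general they are different \cite{OSV}.

Avil\'es \cite{Aviles} asked whether they agree for \emph{compact lines}, that is, for linear orders that are compact in the order topology. Smith \cite{Smith} announced that they do, and that both amount to the existence of countably many closed scattered subsets that separate points in a suitable sense. His argument is reported in \cite{AMPT} to have a gap. The question was settled by Avil\'es, Mart\'inez-Cervantes, Plebanek and Todorcevic \cite{AMPT}, whose proof is the only complete one we know of. For zero-dimensional lines they combine a pressing-down argument on stationary families of countable sets with the characterization of $\sigma$-scattered orders by Ishiu and Moore \cite{IM}. They then embed a general fragmentable line in a product of spaces of probability measures, and apply Namioka's stability theorems for RN compacta \cite{Namioka}.

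The proof in this note needs none of those tools and treats all compact lines at once. It uses compactness, Urysohn's lemma and the ordinal ranks that come with a fragmenting metric. The new step is Lemma~\ref{key}: if we keep cutting intervals at the first and the last point of maximal rank, then a nested sequence of intervals that avoids the cuts shrinks to a point. This produces Smith's scattered sets in $\omega$ steps.

Several ingredients are borrowed. The ranks are standard, cf.\ Ribarska \cite{Ribarska}. Testing fragmentability on the two ends of a limit interval is an idea present in both \cite{Smith} and \cite{AMPT}. The functions that turn the scattered sets into a metric are those of \cite{Smith}, where they are traced to Namioka's treatment of the long line; we only replace the appeal to a separability criterion by a direct check.

\section{Preliminaries}

Throughout, $K$ is a compact line with at least two points, and $k,m,n$ are positive integers. Every nonempty subset of $K$ has an infimum and a supremum, and these lie in its closure.

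Let $S\subset K$ be closed and contain $\min K$ and $\max K$. A \emph{gap} of $S$ is a nonempty interval $(a,b)$ that misses $S$ and has $a,b\in S$. The gaps of $S$ form a partition of $K\setminus S$.

A subset of $K$ is \emph{scattered} if each of its nonempty subsets has a relatively isolated point. A finite union of closed scattered sets is scattered.

\begin{lem}\label{ends}
For all $a<b$ in $K$ there is a closed scattered set $T(a,b)\subset[a,b]$ that meets both $(a,x]$ and $[x,b)$ for every $x\in(a,b)$.
\end{lem}

\begin{proof}
Like every linear order, $[a,b)$ has a well-ordered cofinal subset $W$. Its closure is also well ordered: given $x_1>x_2>\cdots$ in $\overline W$, each interval $(x_{2i+1},x_{2i-1})$ would meet $W$, giving a strictly decreasing sequence in $W$. So $\overline W$ is scattered, because the least point of any nonempty subset is isolated in that subset. Symmetrically, $(a,b]$ has a coinitial subset $W'$ with scattered closure. Put $T(a,b)=\overline W\cup\overline{W'}$.
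\end{proof}

\begin{lem}\label{rank}
If $d$ fragments $K$, then for every $k$ there is an ordinal-valued function $r_k$ on $K$ such that
\begin{enumerate}[(a)]
\item $\{x: r_k(x)\ge\alpha\}$ is closed for every ordinal $\alpha$;
\item $r_k(x)=r_k(y)$ implies $d(x,y)<1/k$.
\end{enumerate}
On each nonempty closed set $I\subset K$ the function $r_k$ has a maximum, and the set $F_k(I)$ of points of $I$ where it is attained is closed.
\end{lem}

\begin{proof}
Let $K_0=K$. As long as $K_\alpha\neq\emptyset$, remove from it a nonempty relatively open set $V_\alpha$ of diameter less than $1/k$ to get $K_{\alpha+1}$. At limit ordinals take intersections. The sets $V_\alpha$ partition $K$, and we put $r_k=\alpha$ on $V_\alpha$. Then (b) holds, and the set in (a) is $K_\alpha$. Finally, the sets $\{y\in I: r_k(y)\ge r_k(x)\}$, for $x\in I$, form a chain of nonempty compact sets whose intersection is $F_k(I)$.
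\end{proof}

\section{The main result}

Fragmentability enters the proof only through the following lemma.

\begin{lem}\label{key}
Let $K$ be a fragmentable compact line. To each nonempty closed interval $I$ and each $n$ one can assign a finite set $C_n(I)\subset I$ with the following property. If $I_1\supset I_2\supset\cdots$ are nonempty closed intervals and $J=\bigcap_n I_n$ misses all the sets $C_n(I_n)$, then $J$ is a single point.
\end{lem}

\begin{proof}
Fix a fragmenting metric $d$ and, with the notation of Lemma~\ref{rank}, put
$$C_n(I)=\{\min F_k(I),\ \max F_k(I) : k\le n\}.$$
Let $I_n=[a_n,b_n]$ be as in the statement. Then $J=[u,v]$, where $u=\sup_n a_n$ and $v=\inf_n b_n$.

Fix $k$, and let $\alpha$ be the maximum of $r_k$ on $J$. The closed set $\{x: r_k(x)\ge\alpha+1\}$ misses $J$, so by compactness it misses $I_n$ for all large $n$. For these $n$ the maximum of $r_k$ on $I_n$ is $\alpha$, and it is attained in $J$. Hence the point $p_n=\min F_k(I_n)$ satisfies $r_k(p_n)=\alpha$ and $p_n\le v$. If also $n\ge k$, then $p_n\in C_n(I_n)$, so $p_n\notin J$ and therefore
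$$a_n\le p_n<u.$$
Thus $p_n\to u$, and Lemma~\ref{rank}(a) gives $r_k(u)\ge\alpha$. Since $u\in J$, we have $r_k(u)=\alpha$. The same argument with $\max F_k(I_n)$ gives $r_k(v)=\alpha$. So $d(u,v)<1/k$ for every $k$, and $u=v$.
\end{proof}

\begin{thm}\label{main}
For a compact line $K$, the following conditions are equivalent:
\begin{enumerate}[(i)]
\item $K$ is fragmentable;
\item there are closed scattered sets $S_1\subset S_2\subset\cdots\subset K$ such that, whenever $x<y$, some $S_n$ has at least two points in $[x,y]$;
\item $K$ is Radon-Nikod\'ym compact.
\end{enumerate}
\end{thm}

\begin{proof}
$[(i)\Rightarrow(ii)]$ Let $S_1=\{\min K,\max K\}$ and
\begin{equation}\label{step}
S_{n+1}=S_n\cup\bigcup\bigl\{T(a,b)\cup C_n([a,b]) : (a,b)\text{ is a gap of }S_n\bigr\}.
\end{equation}
By induction, these sets are closed and scattered. Indeed, $K\setminus S_{n+1}$ is open, because it is obtained by deleting a closed set from each gap of $S_n$. A nonempty $Y\subset S_{n+1}$ either lies in $S_n$ or meets a gap $(a,b)$ of $S_n$. In the second case $Y\cap(a,b)$ is open in $Y$ and lies in the scattered set $T(a,b)\cup C_n([a,b])$. Either way, $Y$ has an isolated point.

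Put $S=\bigcup_n S_n$. Suppose that $x\notin S$, and let $(a_n,b_n)$ be the gap of $S_n$ containing $x$. Since $T(a_n,b_n)\subset S_{n+1}$, we have
\begin{equation}\label{nested}
a_n<a_{n+1}<x<b_{n+1}<b_n .
\end{equation}
So $J=\bigcap_n[a_n,b_n]=\bigcap_n(a_n,b_n)$ misses $S$, and in particular it misses every $C_n([a_n,b_n])$. By Lemma~\ref{key}, $J=\{x\}$. Thus each point outside $S$ is a limit of points of $S$ from both sides. Given $x<y$, it follows that either $x,y\in S$ or $(x,y)\cap S$ is infinite. This proves (ii).

\medskip
\noindent $[(ii)\Rightarrow(iii)]$ We may assume that $\min K,\max K\in S_1$. For each pair $a<b$ of consecutive points of $S_n$, use Urysohn's lemma to choose a continuous $f:K\to[0,1]$ that equals $0$ on $[\min K,a]$ and $1$ on $[b,\max K]$. Let $\mathcal F_n$ be the family of functions so chosen, and define
$$\rho(x,y)=\sup\Bigl\{\tfrac1n|f(x)-f(y)| : n\ge1,\ f\in\mathcal F_n\Bigr\}.$$
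As a bounded supremum of continuous pseudometrics, $\rho$ is a lower semicontinuous pseudometric.

Let $x<y$, and choose $n$ so that $Z=S_n\cap[x,y]$ has at least two points. The compact set $Z$ has an isolated point, and such a point has an immediate predecessor or successor in $Z$. So $[x,y]$ contains two consecutive points of $S_n$, and $\rho(x,y)\ge1/n$. Hence $\rho$ is a metric.

To see that $\rho$ fragments $K$, fix $n$ and a nonempty $Y\subset K$. If $Y\subset S_n$, then $Y$ has an isolated point, which forms a relatively open set of diameter $0$. Otherwise pick $y\in Y\setminus S_n$. For each $m\le n$, all but one of the functions in $\mathcal F_m$ are constant on the gap of $S_m$ containing $y$. So $y$ has an open neighbourhood $U$ on which every function in $\mathcal F_1\cup\dots\cup\mathcal F_n$ oscillates by at most $1/n$. The families $\mathcal F_m$ with $m>n$ contribute less than $1/n$ to $\rho$. Therefore $Y\cap U$ has $\rho$-diameter at most $1/n$.

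\medskip
\noindent $[(iii)\Rightarrow(i)]$ This holds by definition.
\end{proof}

\section{Final remarks}

On the way to their theorem, the authors of \cite{AMPT} obtain two further characterizations of fragmentability for zero-dimensional lines. These were not needed above, but our method recovers them too, including the implication that \cite{AMPT} takes from \cite{IM}.

Let $L$ be the set of points that have an immediate predecessor or successor in $K$. It is a \emph{$\sigma$-scattered order} if it is a countable union of sets containing no order copy of $\mathbb Q$. A set $M\subset K$ \emph{captures} $x\in K$ if, for some $z\in M$, no point of $M\cap L$ lies strictly between $x$ and $z$. A \emph{club} is a family of countable subsets of $K$ that is cofinal under inclusion and closed under unions of increasing sequences. The intersection of two clubs is a club.

\begin{cor}[{\cite[Theorem 3.1]{AMPT}}]
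For a zero-dimensional compact line $K$, the following conditions are equivalent:
\begin{enumerate}[(i)]
\item $K$ is fragmentable;
\item there is a club each member of which captures all points of $L$;
\item $L$ is a $\sigma$-scattered order;
\item $K$ is Radon-Nikod\'ym compact.
\end{enumerate}
\end{cor}

\begin{proof}
By zero-dimensionality, each interval $[x,y]$ with $x<y$ contains two consecutive points of $K$. So Theorem~\ref{main} says that (i) and (iv) are both equivalent to
\begin{equation}\tag{$*$}
L\text{ is covered by countably many closed scattered sets.}
\end{equation}

\noindent $[(*)\Leftrightarrow(iii)]$ It suffices to recall why $A\subset K$ contains a copy of $\mathbb Q$ exactly when $\overline A$ is not scattered. If $(x_q)_{q\in\mathbb Q}$ is strictly increasing in $A$, then the points $\sup_{q<t}x_q$, for $t\in\mathbb R$, form a subset of $\overline A$ without isolated points. Conversely, let $P\subset\overline A$ be nonempty and without isolated points. An open convex set that meets $P$ contains three points $p<p'<p''$ of $P$. Any point of the nonempty set $A\cap(p,p'')$ splits it into two open convex sets that meet $P$. Iterating this gives a copy of the dyadic rationals in $A$.

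\medskip
\noindent $[(i)\Rightarrow(ii)]$ Consider the club of all countable $M$ that contain $\min K$, $\max K$ and every $C_n([a,b])$ with $a<b$ in $M$. Suppose such an $M$ does not capture $x$. Then $x\notin M$, and $M$ has no nearest point to $x$ on either side. Choose $a_n,b_n\in M$ satisfying \eqref{nested}, with $(a_n)$ cofinal in the part of $M$ below $x$ and $(b_n)$ coinitial in the part above $x$. Then $\bigcap_n[a_n,b_n]$ misses $M$, so it equals $\{x\}$ by Lemma~\ref{key}. Hence $x\notin L$.

\medskip
\noindent $[(ii)\Rightarrow(*)]$ Let $\Delta$ be a club as in (ii). Intersecting it with another club, we may assume that $M\cap L$ meets $[a,b]$ whenever $M\in\Delta$ and $a<b$ are in $M$. We repeat the construction \eqref{step} with different finite sets. To each gap $(a,b)$ of $S_n$ attach an enumerated member of $\Delta$ that contains $a$, $b$ and, if $n>1$, the set attached to the enclosing gap of $S_{n-1}$. Take the first $n$ terms of each of the sets attached to the gaps of $S_1,\dots,S_n$ that contain $(a,b)$, and use those lying in $[a,b]$ in place of $C_n([a,b])$. The resulting sets $S_n$ are again closed and scattered.

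Let $x\notin S=\bigcup_nS_n$. The gaps $(a_n,b_n)$ containing $x$ satisfy \eqref{nested}, so $J=\bigcap_n[a_n,b_n]$ misses $S$. Let $M\in\Delta$ be the increasing union of the sets attached to these gaps. A point of $M\cap J$ would have been put into $S$ at some stage, so $M\cap J=\emptyset$. Thus each $z\in M$ satisfies $z<a_n$ or $z>b_n$ for some $n$. A point of $M\cap L$ in $[a_n,a_{n+1}]$ or in $[b_{n+1},b_n]$, respectively, then lies strictly between $z$ and $x$. So $M$ does not capture $x$, and $x\notin L$. Hence $L\subset S$.
\end{proof}

Lemma~\ref{key} depends on an interval having just two ends. Our argument therefore does not decide the following question from \cite{AMPT}.

\begin{prob}
Must a fragmentable Hausdorff space that is a continuous image of a compact line be RN compact?
\end{prob}

\end{document}
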